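\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{Regular and simply connected surfaces of general type with $K^2\le 8\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every pair of positive integers $(\chi,K^2)$ with $2\chi-6\le K^2\le 8\chi$ is realised by a minimal complex surface of general type with $q=0$. The surface can be taken simply connected if $K^2\le 8\chi-24$ or $K^2=8\chi-12$. There is no lower bound on $\chi$ and there are no exceptional pairs.
\end{abstract}
\maketitle

\section{Introduction}
The first question in the classification of surfaces of general type is which triples $(p_g,q,K^2)$ occur. For a minimal surface, $\chi=1-q+p_g$ and $K^2$ are positive integers with $2\chi-6\le K^2\le 9\chi$. We call such a pair \emph{admissible}. The question is hardest when $q=0$, $p_g$ is low and $K^2/\chi$ is large, and harder still if the surface must be simply connected.

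For $p_g\le 1$ examples have been found one family at a time. We refer to \cite{BCP} for $p_g=0$, where Szab\'o \cite{Sz} has recently obtained simply connected surfaces with $K^2=5,6$. For $p_g=1$, $q=0$ there are the surfaces of Kynev and Todorov with $1\le K^2\le 8$ \cite{Ky,To}, simply connected surfaces with $K^2\le 9$ \cite{PPS,RU}, and Fatighenti's $\Z/7$ quotients of linear sections of Grassmannians \cite{Fa}. The last of these prompted this paper, in which we treat all values of $p_g$ at once.

The general existence theorems say much less for low $p_g$ than they do asymptotically. Persson \cite{Pe} realised the admissible pairs with $K^2\le 8\chi$ outside finitely many lines, allowing $q>0$. Lorenzo \cite{Lo} realised those with $K^2\le 8\chi-8$ or $K^2=8\chi$ by bidouble covers. Persson also found simply connected surfaces for $K^2\le 4\chi-8$ and for
\[K^2\le 8(\chi-C\chi^{2/3}),\qquad C=9/\sqrt[3]{12}.\]
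This last region reaches the lines $K^2=4\chi$, $6\chi$, $7\chi$ only at $\chi=486$, $3888$, $31104$. Chen \cite{Ch} extended the simply connected region beyond $K^2=8\chi$ for sufficiently large $\chi$, and Roulleau and Urz\'ua \cite{RoU} showed that $K^2/\chi$ can approach $9$.

Our strategy is to fix the number
\[c=8\chi-K^2,\]
which is minus the signature, and to let $\chi$ vary freely. We take bidouble covers of a rational elliptic surface, branched along two bisections and a few vertical curves. The number $c$ depends on the self-intersections of the bisections, whereas $\chi$ also depends on their mutual intersection. Moving one bisection by the Mordell--Weil group changes only the latter, and Lagrange's four square theorem shows that no value of $\chi$ is skipped. Covers of the quadric reach the remaining pairs. The result is the following.

\begin{thm}[Thm.~\ref{sc}, Thm.~\ref{regular}, Thm.~\ref{dihedral}]\label{main}
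Let $(\chi,K^2)$ be an admissible pair. There is a minimal complex surface of general type with these invariants which
\begin{itemize}
\item has $q=0$, if $K^2\le 8\chi$;
\item is simply connected, if $K^2\le 8\chi-24$ or $K^2=8\chi-12$.
\end{itemize}
\end{thm}

The first statement settles the existence problem for regular surfaces of non-positive signature. The second leaves at most $23$ values of $K^2\le 8\chi$ undecided for each $p_g\ge1$. For very large $\chi$ both follow from \cite{Pe,Ch}, so the new content is that they hold for every $\chi$. For instance we obtain simply connected surfaces with $(p_g,K^2)=(2,12)$, $(3,20)$, $(4,28)$, and with $p_g=9$ and any $14\le K^2\le 56$.

We do not treat positive signature, and for $p_g\le 1$ we do not improve on the known simply connected examples. Proposition~\ref{lead} reduces the construction of one with $p_g=1$, $K^2=12$ to a property of a finite group from \cite{Sz}, which we have not verified.

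\section{From rational surfaces to simply connected surfaces of general type}

\subsection{Bidouble covers}
We use the theory of $(\Z/2)^2$ covers as in \cite{Ca}. Let $W$ be a smooth rational surface. Let $D_1,D_2,D_3$ be non-empty smooth curves on $W$, possibly disconnected, which have no common component and are congruent modulo $2\operatorname{Pic}(W)$. Assume that $D=D_1+D_2+D_3$ has normal crossings except at $t$ \emph{triple points}, where the three curves meet pairwise transversally. The use of such points goes back to Burniat.

These data define a normal bidouble cover $S_0\to W$. Its structure sheaf pushes forward to $\of_W\oplus\bigoplus\of_W(-L_i)$, where $2L_i\sim D_j+D_k$ for $\{i,j,k\}=\{1,2,3\}$. Blow up the triple points, with exceptional curves $e_1,\dots,e_t$. The strict transforms of the $D_i$ define a smooth bidouble cover $\pi\colon\widetilde S\to\widetilde W$. The curves $e_i$ are not branch curves. Their preimages are smooth rational $(-4)$-curves, and contracting these gives $S_0$.

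Suppose that $\nu$ components $A_1',\dots,A_\nu'$ of $D$ are $(-2)$-curves, each disjoint from the rest of $D$. The preimage of each consists of two disjoint $(-1)$-curves. We denote by $S$ the surface obtained from $\widetilde S$ by contracting these $2\nu$ curves. Omitting pullbacks from the notation, we put
\[M=2K_W+D-\sum A_i'-\sum e_i .\]

\begin{lemma}\label{bidouble}
We have
\[K_S^2=M^2,\qquad c(S)=4(8-K_W^2)+\sum D_i^2+t-2\nu .\]
If $M$ is nef then so is $K_S$. If each $D_j+D_k$ contains a nef and big subcurve then $q(S)=0$.
\end{lemma}
\begin{proof}
The usual formula for the canonical class gives $2K_{\widetilde S}=\pi^*(M+\sum A_i')$. Hence the pullback of $2K_S$ is $\pi^*M$, which proves the assertions on $K_S$.

For $t=\nu=0$ we have
\[8\chi=32+4\sum L_i(L_i+K_W)=32+D^2+\sum D_i^2+4K_WD.\]
Subtracting $(2K_W+D)^2$ gives the formula for $c$. Blowing up a triple point lowers $K_W^2$ and each $D_i^2$ by one, so it raises $c$ by one. Contracting a $(-1)$-curve on the cover lowers $c$ by one.

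Finally $S_0$ has rational singularities, so $q(S)=\sum h^1(K_W+L_i)$. Write $D_j+D_k=N+R$ with $N$ nef and big. Then $L_i\equiv\frac12N+\frac12R$, where $R$ is reduced with normal crossings, and Kawamata--Viehweg vanishing applies.
\end{proof}

A surface with $K_S$ nef and $K_S^2>0$ is minimal of general type. To realise an admissible pair it therefore suffices to find the right $\chi$ and $c$ with $M$ nef.

\subsection{Two key surfaces}
In both constructions $W$ is fibred over $\PP^1$ with fibre class $F$, and the horizontal part of $D$ consists of two transversal curves $B_1\subset D_1$ and $B_2\subset D_2$. We call a fibre \emph{good} if it is smooth, is transversal to $B_1$ and $B_2$, and contains at most one point of $B_1\cap B_2$. The curve $D_3$ will contain $n$ good fibres, exactly $t$ of which pass through a point of $B_1\cap B_2$.

\subsubsection{A rational elliptic surface}
Let $W$ be a rational elliptic surface with a section whose only reducible fibre has type $I_0^*$. Thus
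\[-K_W\sim F\sim 2C+A_1+A_2+A_3+A_4,\]
where the $A_i$ are disjoint $(-2)$-curves. Such surfaces exist, and their Mordell--Weil lattice is $D_4^*$ \cite{OS}. Let $E_1$ be the zero section, and let it meet $A_1$. The height of a section $P\ne E_1$ is $2+2PE_1$ if $P$ meets $A_1$, and $1+2PE_1$ otherwise.

\begin{proposition}\label{elliptic}
Let $j\ge2$ and $k\ge 0$, let $n\ge 0$ be even, and let $0\le t\le\min(n,3)$. There are branch data on $W$ as above, with $B_1$ and $B_2$ nef and big, for which $K_S$ is nef and
\[\chi=\lfloor 3j/2\rfloor+k+n,\qquad c=16+4j+t.\]
\end{proposition}
\begin{proof}
Put $\eta=1$ if $j$ is even and $\eta=0$ if $j$ is odd. Since $D_4^*$ contains the standard lattice $\Z^4$, the four square theorem gives a section $E_2$ of height $2k+1+\eta$. Then $E_1E_2=k$. The section $E_2$ meets the component $A=A_1$ if $\eta=1$. It meets another component, say $A=A_2$, if $\eta=0$. Set
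\[G_1=2E_1+A_1+F,\qquad G_2=2E_2+A+F.\]
Sections are $(-1)$-curves, so
\[G_i^2=G_iF=2,\qquad G_iE_i=0,\qquad G_iA_l=0\ \ (1\le l\le 4),\]
\[G_1E_2=G_2E_1=2k+1+\eta,\qquad G_1G_2=4k+4+2\eta .\]
In particular $G_i$ is nef. Contract $E_i$ and then the component of the reducible fibre that it meets. The anticanonical class of the resulting surface pulls back to $G_i$. So that surface is a weak del Pezzo surface of degree two, and $|G_i|$ is base point free. Choose general curves
\[B_1\in|G_1|,\qquad B_2\in|G_2+(j-2)F|.\]
They are smooth, connected, transversal and disjoint from the $A_l$. Moreover $B_1^2=2$, $B_2^2=4j-6$ and $B_1B_2\ge4$.

We claim that every point of $B_1\cap B_2$ lies on a good fibre. On a smooth fibre, $B_i$ cuts a divisor equivalent to $2E_i$. Fix $B_1$ and consider the fibres which
\begin{itemize}
\item are singular or tangent to $B_1$, or
\item satisfy $2E_1|_F\sim 2E_2|_F$, or
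\item contain a point $p\in B_1$ with $2p\sim2E_2|_F$.
\end{itemize}
There are finitely many, because $E_2$ is not torsion and $B_1$ is a general member of a free system. A general $B_2$ misses the points of $B_1$ on these fibres. On any other fibre through $p\in B_1\cap B_2$, the curve $B_2$ cuts $p+p'$ with $p'\ne p$ and $p'\notin B_1$. This proves the claim.

Let $\Phi$ be a sum of $n$ good fibres, exactly $t$ of which meet $B_1\cap B_2$. Define
\[(D_1,D_2,D_3)=\begin{cases}(B_1,\ B_2,\ \Phi+A_2+A_3+A_4)& j\text{ even},\\ (B_1+A_3+A_4,\ B_2,\ \Phi+A_2)& j\text{ odd}.\end{cases}\]
Modulo $2$ we have $F\equiv A_1+\dots+A_4$. Hence all three classes are congruent to $A_2+A_3+A_4$ in the first case, and to $A_2$ in the second. In both cases $\nu=3$ and $\sum D_i^2=4j-10$, so Lemma~\ref{bidouble} gives $c=16+4j+t$. Also
\[M=G_1+G_2+(j+n-4)F-\sum e_i,\qquad M^2=8(j+k+n)-20+4\eta-t,\]
and $\chi=(M^2+c)/8$ has the stated value.

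It remains to see that $M$ is nef. The divisor
\[N=G_1+G_2+(j-4)F=2E_1+A_1+2E_2+A+(j-2)F\]
is effective, with $NA_l=0$, $NF=4$ and $NE_i=2k+\eta+j-3\ge0$. So $N$ is nef. Now $M=N+(n-t)F+\sum(F-e_i)$, and $M$ has degree $3$ on each irreducible curve $F-e_i$.
\end{proof}

\subsubsection{The quadric}
Let $W=\PP^1\times\PP^1$, and let $H$ be the class of the ruling with $HF=1$.

\begin{proposition}\label{quadric}
Let $a,n,t\ge0$ and $b\ge1$ satisfy
\[a\equiv b\equiv n\pmod 2,\qquad a+n>0,\qquad t\le\min(n,\ 2a+4b,\ a+b+n-4).\]
There are branch data with $D_1=B_1\in|4H+aF|$, $D_2=B_2\in|2H+bF|$ and $D_3$ a sum of $n$ good fibres, for which $K_S$ is nef, $q(S)=0$ and
\[\chi=\tfrac12(3a+2b+n)-2,\qquad c=8a+4b+t.\]
\end{proposition}
\begin{proof}
Choose $B_1$ general, hence smooth and without vertical components. The system $|2H+bF|$ is very ample and cuts the complete series of degree two on every fibre. For a given fibre, the members which contain it, or cut on it a divisor supported on $B_1$, form a set of codimension at least two. So a general $B_2$ does neither for any fibre. It is also transversal to $B_1$, and it misses the points of $B_1$ on the fibres tangent to $B_1$. Hence all $2a+4b$ points of $B_1\cap B_2$ lie on good fibres, and we can choose $D_3$.

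Lemma~\ref{bidouble} gives $q=0$, the value of $c$, and $K_S^2=4(a+b+n-4)-t$. The value of $\chi$ follows. Finally
\[M=2H+(a+b+n-4-t)F+\sum(F-e_i)\]
has degree one on each curve $F-e_i$, so it is nef.
\end{proof}

\subsection{The fundamental group}
We use three known facts.
\begin{enumerate}
\item[(a)] A double cover of smooth projective surfaces, branched along a smooth connected curve of positive self-intersection, induces an isomorphism of fundamental groups \cite[Cor.~2.7]{No}.
\item[(b)] A relatively minimal elliptic fibration with a section and at least one singular fibre induces an isomorphism between the fundamental groups of the surface and of the base \cite[Ch.~II]{FM}.
\item[(c)] Let a smooth projective surface be fibred over $\PP^1$ with connected fibres and at most one multiple fibre. Then the fundamental group of a general fibre surjects onto that of the surface \cite{Xi}. Here a fibre is multiple if the multiplicities of its components have a common factor.
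\end{enumerate}

\begin{proposition}\label{pi1}
Let $S$ be as in Proposition~\ref{elliptic}, or as in Proposition~\ref{quadric} with $a\ge1$. If $n-t\le1$ then $S$ is simply connected.
\end{proposition}
\begin{proof}
In both cases $B_1$ and $B_2$ are nef and big. The general fibre of $\widetilde S\to\PP^1$ is connected, because the inertia groups of $B_1$ and $B_2$ generate $(\Z/2)^2$. We show in two steps that its fundamental group has trivial image in $\pi_1(\widetilde S)=\pi_1(S)$. These steps do not use the assumption on $n-t$.

\emph{Step 1: the case $t=0$.} Let $B\to\PP^1$ be a double cover branched at the following points: those under the $n$ good fibres of $D_3$; the one under the $I_0^*$ fibre, in the elliptic case; and one or two general points, to make the total even. Let $W_B$ be the relatively minimal model of $W\times_{\PP^1}B$.

For the quadric we take $W_B=\PP^1\times B$. In the elliptic case the $I_0^*$ fibre becomes a smooth fibre dominating $C$, and $W_B$ is a finite double cover of the surface obtained from $W$ by contracting $A_1,\dots,A_4$. This cover is branched only at the four nodes and along good fibres. In both cases $\pi_1(W_B)=\pi_1(B)$, by (b) in the elliptic case. The curves $B_1,B_2$ pull back to smooth, transversal, nef and big curves $B_1',B_2'$ on $W_B$.

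Let $Z\to W_B$ be the normalised pullback of the bidouble cover. The base change removes the ramification along the $n$ fibres. In the elliptic case $C$ is not a branch curve, and no curve of $W_B$ dominates an $A_l$. So $Z\to W_B$ is branched only along $B_1'$ and $B_2'$, with different inertia groups. It factors as $Z\to Z_1\to W_B$, where the second map is a double cover branched along $B_1'$, and the first is a double cover branched along the preimage of $B_2'$. Both branch curves are smooth, nef and big, hence connected. By (a), $\pi_1(Z)=\pi_1(B)$. So the general fibre of $Z\to B$ has trivial image in $\pi_1(Z)$. The rational map $Z\dashrightarrow\widetilde S$ induces a homomorphism of fundamental groups and an isomorphism of general fibres, which completes the step.

\emph{Step 2: arbitrary $t$.} Move the $t$ special fibres of $D_3$ slightly. This gives a proper family $\mathcal S\to\Delta$ of bidouble covers of $W$ over a disc, with central member $S_0$. The other members have no triple points. After shrinking $\Delta$, the inclusion $S_0\subset\mathcal S$ is a homotopy equivalence. The curves lying over a fixed general point of $\PP^1$ form a topologically trivial family over $\Delta$. By Step 1 their fundamental groups have trivial image in $\pi_1(\mathcal S)=\pi_1(S_0)$. This group is $\pi_1(\widetilde S)$, since $\widetilde S\to S_0$ contracts disjoint smooth rational curves.

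\emph{Step 3: multiple fibres.} If a fibre of $\widetilde W$ has a component of multiplicity one outside the branch locus, the fibre of $\widetilde S$ above it is not multiple. This applies to the irreducible fibres not contained in $D_3$. It applies to the $I_0^*$ fibre, because $A_1$ is not a branch curve. It applies to the $t$ special fibres, because the $e_i$ are not branch curves. At most $n-t\le1$ fibres remain, and (c) gives $\pi_1(S)=1$.
\end{proof}

\subsection{Simply connected surfaces with prescribed invariants}
Near the Noether line we use a theorem of Persson \cite{Pe}; see also \cite[\S7.4]{GS}. It states that every pair with $\chi\ge4$ and $2\chi-6\le K^2\le4\chi-8$ is realised by a simply connected minimal surface of general type. Our two families cover the rest.

\begin{thm}\label{sc}
Every admissible pair with $K^2\le8\chi-24$ is realised by a simply connected minimal surface of general type.
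\end{thm}
\begin{proof}
Since $K^2\geq1$ we have $\chi\ge4$. By Persson's theorem we may assume $24\le c\le4\chi+7$. Write $c=16+4j+t_0$ with $j\ge2$ and $0\le t_0\le3$, and put
\[n_0=2\lceil t_0/2\rceil,\qquad k=\chi-\lfloor3j/2\rfloor-n_0 .\]
If $k\ge0$, Propositions~\ref{elliptic} and~\ref{pi1} with $(n,t)=(n_0,t_0)$ give the surface.

Suppose $k<0$. Then $\chi\le3j/2+n_0-1$, so $3c-8\chi\ge56+3t_0-8n_0$. For $t_0=0,1,2,3$ the right hand side is $56,43,46,33$. Thus
\begin{equation}\label{gap}
3c-8\chi\ge33\ \text{ if $c$ is odd},\qquad 3c-8\chi\ge46\ \text{ if $c$ is even}.
\end{equation}
Choose $a$ and $\varepsilon$ from the table
\[\begin{array}{c|cccc}
2\chi-c\bmod 4&1&2&3&0\\ \hline
(a,\varepsilon)&(1,0)&(1,1)&(2,1)&(3,1)\\
16+10a-4\varepsilon&26&22&32&42
\end{array}\]
and define
\[b=\tfrac12(c+\varepsilon-2\chi-4-5a),\qquad n=2\chi+4-3a-2b,\qquad t=n-\varepsilon .\]
Since $a+\varepsilon\equiv2\chi-c\pmod4$, the number $b$ is an integer and $a\equiv b\equiv n\pmod2$. Substituting, we find
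\[\tfrac12(3a+2b+n)-2=\chi,\qquad 8a+4b+t=c,\]
\[t=4\chi+8+2(a-\varepsilon)-c>0,\qquad 2a+4b-t=(3c-8\chi)-(16+10a-4\varepsilon).\]
The last number is non-negative by \eqref{gap} and the table. It follows that $10a+8b\ge c\ge24$. Together with $b\equiv a\pmod2$ this gives $b\ge3,2,1$ for $a=1,2,3$ respectively. So $b\ge1$ and $a+b+n-4\ge n\ge t$. All the hypotheses of Propositions~\ref{quadric} and~\ref{pi1} hold.
\end{proof}

\section{Appendix A: Regular surfaces up to the line $K^2=8\chi$}
If we ask only for $q=0$, we can allow many double fibres. For $c\le 3$ we start from known surfaces with $p_g=0$ and add double fibres to a pencil of genus three. The covers of the quadric used for $c\ge8$ are of the same kind as those in \cite{Ca,Lo}.

\begin{thm}\label{regular}
Every admissible pair with $K^2\le8\chi$ is realised by a minimal surface of general type with $q=0$.
\end{thm}
\begin{proof}
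By Theorem~\ref{sc} we may assume $c\le23$. Regular surfaces with any $1\le K^2\le8$ are known for $\chi=1$ \cite{BCP} and for $\chi=2$ \cite{Ky,To}. So we may assume $\chi\ge2$, and $\chi\ge3$ if $c\ge8$.

\emph{The case $c=0$.} Let $G=(\Z/2)^3$ have basis $v_1,v_2,v_3$. Let $C_1\to\PP^1$ be a $G$-cover with local monodromies $v_1,v_1,v_2,v_3,v_2+v_3$. Let $C_2\to\PP^1$ be one with monodromies $v_1+v_2$ and $v_1+v_3$, each taken twice, and $v_1+v_2+v_3$, taken $2\chi$ times. The genera are $3$ and $4\chi+1$. The two lists are disjoint, so $G$ acts freely on $C_1\times C_2$. The quotient is regular, with invariants $(\chi,8\chi)$. For $\chi=1$ this is a surface of \cite{MP}.

\emph{The case $1\le c\le3$.} We follow the description of Inoue surfaces by Mendes Lopes and Pardini \cite{MP}. Let $W$ be the minimal resolution of the projective Cayley cubic
\[x^2+y^2+z^2=xyz+4 .\]
Let $A_1,A_2$ be the curves over the two nodes with $y=2$, and $A_3,A_4$ those over the two nodes with $y=-2$. The functions $x,y,z$ define conic pencils with classes $F_1,F_2,F_3$. The three lines at infinity $\Lambda_1,\Lambda_2,\Lambda_3$ are $(-1)$-curves, with
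\[-K_W=\Lambda_1+\Lambda_2+\Lambda_3,\qquad F_i=-K_W-\Lambda_i .\]
The conics $y=\pm2$ are double lines, so $F_2\equiv A_1+A_2\equiv A_3+A_4$ modulo $2$. Take smooth conics $Q_2=\{y=y_0\}$ and $Q_3=\{z=z_0\}$ with $y_0,z_0$ general, and a sum $\Phi$ of $2\chi$ smooth members of $|F_1|$. The curves
\[D_1=\Lambda_1+Q_2+A_1+A_2,\qquad D_2=\Lambda_2+Q_3,\qquad D_3=\Lambda_3+\Phi+A_3+A_4\]
are smooth and congruent to $\Lambda_1$ modulo $2$.

The discriminant of the equation with respect to $z$ is $(x^2-4)(y^2-4)$, and symmetrically for $x$ and $y$. So smooth conics from different pencils are transversal. They are also transversal to the lines at infinity, and miss the points where two of these lines meet. The two points of $Q_2\cap Q_3$ lie on distinct smooth members of $|F_1|$. We can therefore choose $\Phi$ so that there are $t=0$, $1$ or $2$ triple points.

Here $K_W^2=3$, $\sum D_i^2=-11$ and $\nu=4$, so $c=1+t$. Moreover
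\[M=\Lambda_1+(2\chi-t)F_1+\sum(F_1-e_i),\qquad M^2=8\chi-1-t.\]
This class is nef, since $M\Lambda_1=4\chi-1$ and $M(F_1-e_i)=1$. Each $D_j+D_k$ contains conics from two different pencils, so $q=0$.

\emph{The case $4\le c\le7$.} Put $s=c-4$. On the quadric use affine coordinates $x,y$ with $F=\{x=\mathrm{const}\}$, and let $\iota(x,y)=(-x,-y)$. Define $D_i$ by $f_i=0$, where $f_2$ is a general linear combination of $1,x^2,y^2,xy,x^2y^2$ and
\[f_1=(y^2-\alpha)(y^2-\beta),\qquad f_3=\prod_{i=1}^{2\chi}(x^2-\gamma_i),\quad\gamma_i\ne0 .\]
The curve $D_2$ is smooth. If $x$ and $y$ are finite and non-zero, it does not contain both $(x,y)$ and $(x,-y)$. So for general $\alpha,\beta$ the eight points of $D_1\cap D_2$ lie on eight good fibres, which $\iota$ exchanges in pairs. Choose the $\gamma_i$ so that $D_3$ consists of good fibres and contains exactly $s$ of these pairs.

These are branch data as in Proposition~\ref{quadric}, with $(a,b,n,t)=(0,2,4\chi,2s)$. The numerical hypotheses hold because $2s\le6\le4\chi-2$. The computation there gives a regular surface $S'$ with nef canonical class, $\chi(S')=2\chi$ and $c(S')=2c$.

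The function field of $S'$ is generated over $\mathbb C(x,y)$ by $u$ and $v$, with $u^2=f_2f_3$ and $v^2=f_1f_3$. Lift $\iota$ by $(u,v)\mapsto(u,-v)$. The four fixed points of $\iota$ are not on $D$. Above each of them, one of the functions
\[v,\qquad v/x^{2\chi},\qquad v/y^2,\qquad v/(x^{2\chi}y^2)\]
is a unit, and the lift changes its sign. So the lift is a free involution of $S'$, and the quotient is the required surface.

\emph{The case $8\le c\le23$.} Write $c=c_0+t$ with $0\le t\le3$ and $c_0=8,12,16,20$. Take $(a,b)=(0,2),(1,1),(0,4),(1,3)$ respectively, and $n=2\chi+4-3a-2b$. Proposition~\ref{quadric} applies unless $\chi=3$ and $c\in\{19,22,23\}$.

For $c=19$ take $D_1\in|3H+F|$ and $D_2,D_3\in|H+3F|$, general through one common point. Then $M=H+3F-e_1$ and $K^2=5$. For $c=22$ or $23$ take $D_1\in|3H+3F|$ and $D_2,D_3\in|H+F|$, general with no common point or with one. Then $M=H+F$ or $H+F-e_1$, and $K^2=2$ or $1$. In all three cases $M$ is nef, and Lemma~\ref{bidouble} gives $\chi=3$ and $q=0$.
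\end{proof}

\section{Appendix B: Dihedral quotients}
Simply connected surfaces with $c<24$ arise from quotients in which a few involutions have fixed points, as in Barlow's construction \cite{Ba}. We use Armstrong's theorem \cite{Ar}: if a group $\Gamma$ acts properly discontinuously on a simply connected manifold, the fundamental group of the quotient is $\Gamma$ modulo the subgroup generated by the elements with fixed points. Its application to quotients of products of curves follows \cite{BCGP}.

\subsection{The line $K^2=8\chi-12$}
\begin{thm}\label{dihedral}
For every $\chi\ge2$ there is a simply connected minimal surface of general type with $K^2=8\chi-12$.
\end{thm}
\begin{proof}
Put $m=2\chi-1$, and consider the dihedral group of order $4m$,
\[G=\langle r,s\mid r^m=s^2=(sr)^2=1\rangle\times\langle z\mid z^2=1\rangle .\]
Let $C_1$ and $C_2$ be $G$-covers of $\PP^1$ with local monodromies
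\[(s,\ s,\ sr,\ sr,\ sz,\ sz)\qquad\text{and}\qquad(s,\ szr^{-1},\ z,\ r).\]
Each list generates $G$ and has product one. The genera are $2m+1$ and $m-1$.

The non-trivial elements with fixed points on both curves are the $m$ conjugates of $s$ and the $m$ conjugates of $sz$. Each has a centraliser of order four, so it fixes two points above every branch point whose monodromy is conjugate to it. On $C_1\times C_2$ this gives $m(8\cdot2+4\cdot2)=24m$ points with stabiliser of order two. Hence $(C_1\times C_2)/G$ has twelve nodes and no other singularity. Its minimal resolution $S$ has nef canonical class, and
\[K_S^2=\frac{8\cdot2m(m-2)}{4m}=8\chi-12,\qquad \chi(\of_S)=\frac{2m(m-2)}{4m}+\frac{12}8=\chi .\]

Let $T_i\to G$ be the surjection from the orbifold fundamental group of $C_i/G$. Put $\Gamma=T_1\times_GT_2$ and $\Pi=\pi_1(C_2)\subset T_2$. Then $\pi_1(S)=\Gamma/N$, where $N$ is generated by the elements of finite order. The projection of $N$ to $T_i$ is a normal subgroup.

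Each of the six standard generators of $T_1$ has the same image in $G$ as a conjugate of one of the first two generators of $T_2$, and conversely. So $N$ projects onto $T_1$. Its projection to $T_2$ contains the first two generators. The quotient of $T_2$ by these is $\langle g,h\mid g^2=h^m=gh=1\rangle$, which is trivial as $m$ is odd. So $N$ also projects onto $T_2$.

The first surjection gives $\Gamma=N\cdot(1\times\Pi)$. The second gives
\[1\times[T_2,\Pi]=[N,1\times\Pi]\subset N .\]
Thus $\pi_1(S)$ is a quotient of the group of coinvariants $H_1(C_2,\Z)_G$. The curves $C_2/\langle z\rangle$ and $C_2/\langle r\rangle$ are Galois covers of $\PP^1$ with branching indices $(2,2,m)$ and $(2,2,2)$, so they are rational. Therefore $1+z$ and $1+r+\dots+r^{m-1}$ annihilate $H_1(C_2,\Z)$. The coinvariants are killed by $2$ and by $m$, so they vanish.
\end{proof}

\subsection{Towards $p_g=1$ and $K^2=12$}
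We end with a conditional statement, which is not used above.

\begin{proposition}\label{lead}
Let $X$ be a minimal surface of general type with $p_g=0$, $K^2=8$ and finite fundamental group. Let $\iota$ be an involution of $X$ with exactly four fixed points, such that $X/\iota$ is simply connected. If $\pi_1(X)$ has a normal Sylow $3$-subgroup of order three, then there is a simply connected minimal surface of general type with $p_g=1$ and $K^2=12$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the orbifold fundamental group of $X/\iota$. By Armstrong's theorem it is normally generated by the involutions at the four nodes. The Sylow subgroup $P$ is normal in $\Gamma$, and has a complement $\Gamma'$ by the Schur--Zassenhaus theorem.

The character $\Gamma\to\operatorname{Aut}(P)=\Z/2$ is non-trivial, since $P\times\Gamma'$ is not generated by involutions. It defines a double cover of $X/\iota$ branched at a non-empty set of nodes. The size of such a set is divisible by four, so all four involutions invert $P$. Each of them then fixes exactly one point of $\Gamma/\Gamma'$. The triple cover of $X/\iota$ defined by $\Gamma'$ therefore has four nodes and nef canonical class, with $K^2=12$ and $\chi=\frac32+\frac48=2$.

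The four involutions may be chosen in $\Gamma'$. The retraction $\Gamma\to\Gamma'$ shows that they normally generate $\Gamma'$. So the triple cover and its minimal resolution are simply connected.
\end{proof}

Szab\'o \cite[\S6.11]{Sz} has found pairs $(X,\iota)$ as in the first two sentences of the proposition, with $|\pi_1(X)|=2^{17}\cdot3\cdot5$. We do not know whether the Sylow $3$-subgroup is normal in these examples.

\end{document}
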